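\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\def\p{\partial}
\def\cp{\mathbb{CP}^3}
\def\M{\mathcal M}
\def\R{\mathcal R}
\def\B{\mathcal B}
\def\A{\mathcal A}
\def\h{\mathfrak h}
\def\ad{\mathrm{ad}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Integrable near flat space limits\\ of strings on $AdS\times\M$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
String sigma models simplify in the near flat space limit, and the reduced models have been conjectured to be universal and integrable. We examine this conjecture for the classical bosonic string on $AdS\times\M$, with $\M$ an arbitrary Riemannian manifold. The limit depends only on the mean of one component of the curvature along the geodesic. We prove that an irreducible reduced model has a higher right-moving local conservation law if and only if this tensor comes from a symmetric space. In that case it has a Lax pair and infinitely many such laws. If all transverse modes are massive, only the limits of spheres and projective spaces remain. On $AdS_4\times\cp$ a cubic vertex is indispensable, and on the squashed $\mathcal N=1$ background $AdS_4\times\cp$ the conjecture fails.
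\end{abstract}

\section{Introduction}

Quantitative tests of the AdS/CFT correspondence \cite{Mal} require control over a non-linear worldsheet theory, and much of this control has come from limits. In the pp-wave limit \cite{BMN} the worldsheet excitations are free, while in the giant magnon regime \cite{HM} they are classical solitons. Maldacena and Swanson \cite{MS} studied the near flat space (NFS) limit, which lies between the two. For $AdS_5\times S^5$ it gives a polynomial Lagrangian that still has a Lax connection.

The limit was soon applied to other backgrounds. Benvenuti and Tonni \cite{BT} found that the Sasaki--Einstein spaces $T^{1,1}$, $Y^{p,q}$ and $L^{p,q,r}$ give the same bosonic model as $S^5$, and that $T^{p,q}$ gives a similar model with unequal masses. An integrable limit can therefore arise from a background which is not a symmetric space.

Kreuzer, Rashkov and Schimpf \cite{KRS} considered $AdS_4\times\cp$, the background dual to ABJM theory \cite{ABJM}. They obtained a model with masses $1$ and $1/2$, proposed a Lax pair for it, and took this as support for the conjecture that NFS limits are universal and integrable. Abbott and Sundin \cite{AS} later derived the NFS Lagrangian with fermions. Its bosonic part contains a cubic vertex that is absent in \cite{KRS}.

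These works treat one background, or one family, at a time. Wulff \cite{Wulff} has derived necessary conditions for the integrability of full superstrings from factorized scattering, but we know of no criterion for the integrability of an NFS limit. Here we give a necessary and sufficient one, valid in every dimension, and so classify the integrable limits. Sufficiency rests on a known Lax pair \cite{KK}. The new part is necessity: one higher conservation law, of any order, forces the couplings to be those of a symmetric space. The proof combines the classification of weak curvature tensors \cite{Leistner,Galaev} with a resonance argument of Zakharov--Schulman type \cite{ZS}.

In Section 2 we take the limit along a general geodesic and specialize to $\cp$. In Section 3 we state and prove the criterion, and in Section 4 we apply it to particular backgrounds. The Appendix gives the Lax connection of the gauge fixed string on $AdS_4\times\cp$.

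\section{The near flat space limit of $AdS\times\M$}

\paragraph{Taking the limit:}
Let the metric be $R^2(ds^2_{AdS}+ds^2_\M)$, with $\dim\M=N\ge2$. In conformal gauge the two factors decouple. As in \cite{MS}, the $AdS$ factor gives
\begin{equation}\label{ads}
\mathcal L_{AdS}=-\p_+\tau\,\p_-\tau+\p_+\vec r\cdot\p_-\vec r-\vec r^{\,2}\p_-\tau .
\end{equation}

Choose a unit speed geodesic $\gamma(\varphi)$ in $\M$. A parallel frame identifies the tangent spaces along $\gamma$ with one Euclidean space $V$, in which the velocity is a constant unit vector $v$. Our sign for the curvature is such that $\R(a,b)c=\ip{b,c}a-\ip{a,c}b$ on the unit sphere. In Fermi coordinates $(\varphi,z)$, with $z\perp v$, the metric is \cite{MM}
\begin{equation}\label{fermi}
\begin{aligned}
g_{\varphi\varphi}&=1-\ip{\R(z,v)v,z}+O(z^3),\qquad g_{ij}=\delta_{ij}+O(z^2),\\
g_{\varphi i}\,dz^i&=\tfrac23\ip{z,\R(v,z)dz}+O(z^3).
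\end{aligned}
\end{equation}
We insert
\[
\varphi=R\sigma^++\chi/R,\qquad z=y/R
\]
into $R^2g_{\mu\nu}\p_+Z^\mu\p_-Z^\nu$, where $Z=(\varphi,z)$. The only divergent term is the total derivative $R^2\p_-\chi$.

The curvature in the finite terms is evaluated at $R\sigma^++O(1/R)$. In the action it is therefore replaced by its mean,
\begin{equation}\label{mean}
\Omega(X)=\lim_{|L|\to\infty}\frac1L\int_0^L\R_{\gamma(\varphi)}(v,X)\,d\varphi\ \in\mathfrak{so}(V).
\end{equation}
We assume that the curvature and its derivatives are bounded and that the mean exists. This holds along closed geodesics, where the integrand is almost periodic, and in symmetric spaces, where it is constant. We have $\Omega(v)=0$, and the Bianchi identity gives
\begin{equation}\label{cyc}
\ip{\Omega(a)b,c}+\ip{\Omega(b)c,a}+\ip{\Omega(c)a,b}=0 .
\end{equation}
Consequently the mass matrix $M$, defined by $My=-\Omega(y)v$, is symmetric. The reduced Lagrangian is
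\begin{equation}\label{lag}
\mathcal L_\M=\p_+\chi\,\p_-\chi+\ip{\p_+y,\p_-y}-\ip{My,y}\p_-\chi+\tfrac23\ip{y,\Omega(y)\p_-y}.
\end{equation}

Put $X=\chi v+y$. Up to a total derivative, \eqref{lag} equals $\ip{\p_+X,\p_-X}+\frac23\ip{X,\Omega(X)\p_-X}$. Using \eqref{cyc}, the equations of motion become
\begin{equation}\label{eom}
\p_+P=\Omega(X)P,\qquad P:=\p_-X .
\end{equation}
Every linear map $\Omega:V\to\mathfrak{so}(V)$ satisfying \eqref{cyc} and $\Omega(v)=0$ occurs. To realize it, use \eqref{fermi} without the remainders as the definition of a metric near $z=0$.

\paragraph{Including a $B$-field:}
A $B$-field on $\M$ produces no new models. In the radial gauge around $\gamma$ one has $B=O(z)$ and $B_{\varphi i}=\frac12z^jH_{j\varphi i}+O(z^2)$. The linear term is antisymmetric in $i,j$, so it can be cancelled in $(g+B)_{\varphi i}$ by letting the normal frame rotate along $\gamma$. The same scaling and averaging then give $\ip{\p_+X,\p_-X}+\alpha_c(y)\p_-X^c$, with $\alpha$ quadratic in $y$. The two-form $d\alpha$ is linear in $y$ and closed. Hence the equations of motion are again \eqref{eom}, with an $\Omega$ obeying \eqref{cyc} and $\Omega(v)=0$.

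\paragraph{The case of $AdS_4\times\cp$:}
With complex structure $J$ and holomorphic sectional curvature $1$,
\begin{equation}\label{Rcp}
4\R(a,b)c=\ip{b,c}a-\ip{a,c}b+\ip{Jb,c}Ja-\ip{Ja,c}Jb-2\ip{Ja,b}Jc .
\end{equation}
Write $y=\eta Jv+w$, with $w$ orthogonal to $v$ and $Jv$. Then \eqref{lag} reads
\begin{equation}\label{lagcp}
\begin{aligned}
\mathcal L_{\cp}={}&\p_+\chi\,\p_-\chi+\p_+\eta\,\p_-\eta+\ip{\p_+w,\p_-w}\\
&-\big(\eta^2+\tfrac14w^2\big)\p_-\chi+\tfrac12\eta\ip{Jw,\p_-w}.
\end{aligned}
\end{equation}
The last term is the cubic vertex of \cite{AS}. In the coordinates of \cite{KRS} it comes from the term $-R^{-3}y_3(y_1^2d\phi_1+y_2^2d\phi_2)\,d\widetilde\psi$ of $4ds^2_{\cp}$. That term was dropped there, but it survives the limit because $\p_+\widetilde\psi$ is of order $R$.

\section{Integrability of the reduced model}

\paragraph{Blocks and conservation laws:}
Let $\h\subset\mathfrak{so}(V)$ be the Lie algebra generated by $\Omega(V)$. Decompose $V=V_0\oplus V_1\oplus\dots\oplus V_r$ orthogonally, where $\h$ acts trivially on $V_0$ and irreducibly on the other summands. If $a\in V_i$ and $b,c\in V_j$ with $i\ne j$, the last two terms of \eqref{cyc} vanish, so $\Omega(a)V_j=0$. Thus \eqref{eom} splits into free fields and decoupled irreducible \emph{blocks}. In this section $V$ is one block, $N=\dim V\geq2$, and we assume only \eqref{cyc}.

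The stress tensor $T_{--}=|P|^2$ is chiral, and we use the symmetry $\sigma^-\to f(\sigma^-)$ to set $|P|=1$. This removes the currents built from $T_{--}$, which exist for every $\Omega$. A prime will denote $\p_-$.

A \emph{density} is a function $\rho(P,P',P'',\dots)$ that is polynomial in the derivatives and smooth in $P$, where $P$ ranges over a connected open subset $O$ of the unit sphere. It is \emph{conserved} if $\p_+\rho=F'$ by virtue of \eqref{eom}, where the flux $F$ is a polynomial in $X$ whose coefficients are densities. It is \emph{trivial} if, for some $a\in V$, the variational derivative of $\rho-\ip{a,P}$ along the sphere vanishes. This covers constants, total derivatives and $\ip{a,X}'$.

A \emph{higher conservation law} is a non-trivial conserved density. We call a reduced model \emph{integrable} if each of its blocks has one. The theorem shows that this weak requirement implies much more.

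\begin{theorem}
For an irreducible block the following are equivalent.
\begin{enumerate}
\item[(a)] There is a higher conservation law.
\item[(b)] There are a compact irreducible symmetric pair $\mathfrak g=\mathfrak k\oplus\mathfrak p$, an identification $V=\mathfrak p$ under which $\ip{\,,\,}$ extends to an invariant scalar product on $\mathfrak g$, and a vector $u\in\mathfrak p$, such that
\begin{equation}\label{sym}
\Omega(X)Y=-[[u,X],Y].
\end{equation}
\item[(c)] There are infinitely many higher conservation laws, linearly independent modulo trivial ones.
\end{enumerate}
In this case \eqref{eom} is equivalent to the flatness, for all $\lambda$, of
\begin{equation}\label{lax}
\A_+=\lambda u+[u,X],\qquad \A_-=\lambda^{-1}P .
\end{equation}
\end{theorem}

Equation \eqref{sym} says that $\Omega=\R_0(u,\cdot)$, where $\R_0$ is the curvature tensor of the symmetric space. Non-compact duals are included by $u\to-u$. Clearly (c) implies (a). We prove that (b) implies (c), and then that (a) implies (b).

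\paragraph{The Lax pair and the charges:}
Assume (b). Then
\[
\p_+\A_--\p_-\A_++[\A_+,\A_-]=\lambda^{-1}\big(\p_+P+[[u,X],P]\big),
\]
which proves the last statement. This is the Lax pair of the coupled dispersionless system of Kakuhata and Konno \cite{KK}, restricted to $\mathfrak p$. For spheres it appears in \cite{MS}.

If the rank exceeds one, $\mathfrak k$ is not transitive on the unit sphere. There is then a $\mathfrak k$-invariant polynomial $I$ that is not constant on the sphere, and $\p_+I(P)=0$, as in the sigma model itself \cite{EM}. An invariant affine function is constant, so the powers of $I$ are independent modulo trivial densities.

In rank one we use the resolvent construction of \cite{DS}. All unit vectors $P$ are conjugate, so $P'\in\mathrm{im}\,\ad_P$, and the inverse of $\ad_P^2$ on $\mathrm{im}\,\ad_P$ is a fixed polynomial in $\ad_P$. We construct a formal series $S=P+\lambda S_1+\dots$, conjugate to $P$, such that
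\begin{equation}\label{res}
\lambda S'+[P,S]=0 .
\end{equation}
Start with $S=P$, and suppose that the left side has been reduced to $\lambda^j\Delta+O(\lambda^{j+1})$. It lies in $\mathrm{im}\,\ad_S$, hence $\Delta\in\mathrm{im}\,\ad_P$. Conjugating $S$ by $\exp(\lambda^j\ad_P^{-2}\Delta)$ removes $\Delta$. Each $S_j$ is thus a polynomial in $P$ and its derivatives, with $j$ primes in every term.

The series $\Xi=\p_+S+[\A_+,S]$ also lies in $\mathrm{im}\,\ad_S$, and by flatness it solves \eqref{res}. Its lowest coefficient belongs to $\mathrm{im}\,\ad_P\cap\ker\ad_P=0$, so $\Xi=0$. It follows that
\begin{equation}\label{cons}
\p_+\ip{S,P}=\lambda\ip{S,[u,P]}=-\lambda^2\ip{S,u}' .
\end{equation}

To see that these laws are non-trivial, fix a unit vector $e$ and put $P=e+p+O(p^2)$, with $p\perp e$ of compact support. Let $S=P+\delta$. Since $|S|=1$, we have $1-\ip{S,P}=\frac12|\delta|^2$. To first order in $p$, equation \eqref{res} gives $\delta=-(\lambda\p_-+\ad_e)^{-1}\lambda p'$. The operator $\Lambda=-\ad_e^2$ is positive on $e^\perp\subset\mathfrak p$, and odd powers of $\ad_e$ map $\mathfrak p$ to $\mathfrak k$. To second order, therefore,
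\[
\int|\delta|^2=\lambda^2\!\int\Big\langle p',\frac{\Lambda-\lambda^2\p_-^2}{(\Lambda+\lambda^2\p_-^2)^2}\,p'\Big\rangle
=\sum_{n\ge1}(2n-1)\lambda^{2n}\!\int\ip{p^{(n)},\Lambda^{-n}p^{(n)}} .
\]
So the coefficient of $\lambda^{2n}$ in \eqref{cons} is a higher conservation law with $2n$ primes, for every $n\ge1$. This proves (c).

\paragraph{Weak curvature tensors:}
We turn to the converse. Let $\B(\h)$ be the $\h$-module of linear maps $V\to\h$ that satisfy \eqref{cyc}. The values of these maps span an ideal containing $\Omega(V)$, so they span $\h$. We use two published results.

First, a subalgebra of $\mathfrak{so}(V)$ with this spanning property is a Riemannian holonomy algebra (Leistner \cite{Leistner}).

Second, for irreducible holonomy algebras Galaev \cite[Table 1 and Theorem 1]{Galaev} gives the decomposition $\B(\h)=\B_0(\h)\oplus\B_1(\h)$. Here $\B_0$ is the kernel of the trace $\Omega\mapsto\sum_i\Omega(e_i)e_i$. The module $\B_1$ is either zero or consists of the tensors \eqref{sym} of the symmetric space with holonomy $\h$. The module $\B_0$ is non-zero only for
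\begin{equation}\label{list}
\begin{gathered}
\mathfrak{so}(N)\ (N\ge3),\qquad \mathfrak u(m),\ \mathfrak{su}(m)\ (N=2m\ge4),\\
\mathfrak{sp}(m),\ \mathfrak{sp}(m)\oplus\mathfrak{sp}(1)\ (N=4m\ge8),\qquad \mathfrak g_2,\qquad\mathfrak{spin}(7).
\end{gathered}
\end{equation}
It is irreducible and not isomorphic to $V$, except that for $\mathfrak{so}(4)$ it is the sum of the two inequivalent eight-dimensional irreducible modules $\B(\mathfrak{su}(2)_\pm)$.

Suppose that (b) fails. Then $\Omega$ has a non-zero component in $\B_0(\h)$, and $\h$ is in the list \eqref{list}. Each of these algebras has a simple ideal $\h'$ that is transitive on the unit sphere. For $\mathfrak{so}(4)$ we take for $\h'$ a factor in which $\Omega$ has a non-zero component.

If $N\ge4$, then $\h'$ contains an $\mathfrak{su}(2)$ that acts on a subspace $E\simeq\mathbb H$ by left multiplication with imaginary quaternions, and trivially on $E^\perp$. For $\mathfrak{spin}(7)$ and $\mathfrak g_2$ use the chain $\mathfrak{spin}(7)\supset\mathfrak g_2\supset\mathfrak{su}(3)\supset\mathfrak{su}(2)$. The elements of $\B(\mathfrak{su}(2))$ are traceless, so extension by zero embeds $\B(\mathfrak{su}(2))$ in $\B_0(\h)$.

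We shall show that every conserved density $\rho$ is trivial. Assign weight $0$ to $P$, weight $1$ to $\p_-$, and weight $-1$ to $X$ and $\p_+$. Equation \eqref{eom} is homogeneous, so we may assume that $\rho$ has a definite weight $s\ge0$.

\paragraph{One density is conserved by many models:}
Let $G$ be the variational derivative of $\rho$. After integration by parts, conservation means that
\begin{equation}\label{G}
\ip{G,\Omega(X)P}=F'
\end{equation}
for some flux $F$.

A flux annihilated by $\p_-$ is constant. Indeed, inspection of the highest derivative shows that it depends on $X$ only, and its gradient is then orthogonal to all $P\in O$. Since $\p_-$ commutes with differentiation in $X$, a flux whose derivative is independent of $X$ must have the form $\ip{b,X}$ plus a density.

Differentiate \eqref{G} with respect to $X$ in a direction $a$. By the last remark, $\ip{G,\Omega(a)P}$ is a trivial density. Up to a total derivative, it is the variation of $\rho$ under the rigid rotation $\Omega(a)$. Rotations preserve the space of trivial densities, and the $\Omega(a)$ generate $\h$. Hence $\rho$ is $\h$-invariant modulo trivial densities.

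If $s=0$, then $\rho$ and the affine functions span a finite-dimensional $\h'$-module. By complete reducibility $\rho$ is an affine function plus an $\h'$-invariant function. The latter is constant by transitivity, so $\rho$ is trivial.

Now let $s\ge1$, so that $G$ is $\h$-equivariant. Define
\[
W=\{\widetilde\Omega\in\B(\h):\ \ip{G,\widetilde\Omega(X)P}\ \text{is the derivative of a flux}\}.
\]
This is a linear space containing $\Omega$. Applying an infinitesimal rotation to $X$ and $P$ in the defining condition shows that $W$ is an $\h$-submodule. The irreducible summands of $\B(\h)$ are pairwise inequivalent, so $W$ contains each summand in which $\Omega$ has a component. Thus $W\supset\B_0(\mathfrak{so}(3))$ if $N=3$. If $N\ge4$, then $W\supset\B(\mathfrak{su}(2))$ for the subalgebra above and for all its conjugates under the group of $\h'$. We are free to test $\rho$ on any of these models.

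\paragraph{The quadratic part of the charge:}
Suppose that $G\ne0$, and choose $e\in O$ such that $G$ does not vanish identically at $P=e$. Let $U=e^\perp$. Consider the curves
\[
P=p+\sqrt{1-p^2}\,e,\qquad p=y',\qquad X=y+\ell e,\qquad \ell'=\sqrt{1-p^2},
\]
where $y$ is a small $U$-valued function of compact support. The charge $Q=\int\rho$ has a Taylor expansion $Q_2+Q_3+\dots$ in $p$, and by the choice of $e$ some term is non-zero. In Fourier space $Q_m$ is given by its symbol $q_m(k_1,\dots,k_m)$. This is a tensor with $m$ indices in $U$ which depends polynomially on the momenta, on the hyperplane $\sum k_a=0$.

Take $\widetilde\Omega\in W$ with $\widetilde\Omega(e)=0$. Outside the support of $y$ the corresponding flux is a polynomial in $\ell$ with zero derivative, so it has the same value at both ends. Therefore $Q$ is stationary under the variation $\dot P=\widetilde\Omega(y)P$, that is, under
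\begin{equation}\label{flow}
\dot p=-\widetilde My\,\sqrt{1-p^2}+C(y)p .
\end{equation}
Here $\widetilde My=-\widetilde\Omega(y)e$ defines a symmetric matrix on $U$, and $C(y)p$ is the $U$-component of $\widetilde\Omega(y)p$. We use the following test models, for which \eqref{cyc} reduces to the stated conditions on $T$.

\begin{itemize}
\item For $N=3$, let $\widetilde\Omega(X)P=(TX)\times P$, where $T$ is symmetric and traceless and $Te=0$. Then $C=0$, and $\widetilde M$ runs over all symmetric traceless matrices on $U$.
\item For $N\ge4$, take any conjugate of $E$ on which $e$ has a non-zero projection $e_E$. Identify it with $\mathbb H$ so that $e_E/|e_E|=1$. Let $T$ be symmetric and traceless on $D=\mathrm{Im}\,\mathbb H=\mathfrak{su}(2)e$ and zero on $D^\perp$. Put $\widetilde\Omega(X)P=-(TX)P_E$, using the quaternion product. Then $\widetilde M=|e_E|T$.
\end{itemize}
Since $\h'$ is simple, the conjugates of $\mathfrak{su}(2)$ by any open set of group elements span $\h'$. The corresponding spaces $D$ therefore span $\h'e=U$. In both cases, then, the matrices $\widetilde M$ have no common kernel.

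Let $Q_m$ be the first non-zero term. The lowest order of $\dot Q=0$ is
\begin{equation}\label{low}
\Big(\sum_{a=1}^m\frac{\widetilde M_a}{k_a}\Big)q_m=0,
\end{equation}
where $\widetilde M_a$ acts on the $a$-th index. For $m\ge3$ the functions $1/k_a$ are linearly independent on the hyperplane. Diagonalizing $\widetilde M$, we find $\widetilde M_aq_m=0$ for every test model, and so $q_m=0$. Hence $m=2$. (A similar observation for the plane wave limit was made in \cite{Mikh}.)

Write $q_2=(ik)^sA$. By \eqref{low}, the matrix $A$ commutes with every $\widetilde M$. For $N=3$ this makes $A$ a scalar. For $N\ge4$ it makes $A$ a scalar on each $D$. The spectrum of $A$ is finite and $D$ varies continuously, so this scalar is locally constant. As nearby spaces $D$ span $U$, the matrix $A$ is again a scalar. A non-zero $Q_2$ then requires $s$ to be even, and after rescaling $\rho$ we have
\begin{equation}\label{Q2}
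Q_2=\tfrac12\int|p^{(n)}|^2,\qquad s=2n\ge2 .
\end{equation}

\paragraph{The obstruction:}
Let $N\ge4$. By transitivity we can choose $E$ to contain $e$. Restrict $y$ to $D$ and take $T=\mathrm{diag}(1,-1,0)$. Then \eqref{flow} is
\[
\dot p=-Ty-(Ty)\times p+O(y^3).
\]
At third order, $\dot Q$ is the variation of $Q_3$ under the first term plus the variation of \eqref{Q2} under the second. Let $b(k)$ be the component of $q_3$ that multiplies $\hat p_1(k_1)\hat p_2(k_2)\hat p_3(k_3)$. Using $\hat y=\hat p/(ik)$, we obtain
\begin{equation}\label{cubic}
\Big(\frac1{k_1}-\frac1{k_2}\Big)b(k)+\frac{k_3^{2n}-k_2^{2n}}{k_1}+\frac{k_3^{2n}-k_1^{2n}}{k_2}=0 .
\end{equation}
At $k=(1,1,-2)$ the first term vanishes, because $b$ is a polynomial. The other two add up to $2(4^n-1)\ne0$, a contradiction.

Let $N=3$ and take $\widetilde M=\mathrm{diag}(1,-1)$. Now
\[
\dot p=-\widetilde My+\tfrac12p^2\widetilde My+O(y^5),
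\]
so the fourth order of $\dot Q=0$ involves only $Q_4$ and $Q_2$. If $b(k)$ is the component of $q_4$ that multiplies $\hat p_1(k_1)\hat p_1(k_2)\hat p_2(k_3)\hat p_2(k_4)$, then
\begin{equation}\label{quartic}
\Big(\frac1{k_1}+\frac1{k_2}-\frac1{k_3}-\frac1{k_4}\Big)b(k)
=\frac{k_1^{2n}}{k_2}+\frac{k_2^{2n}}{k_1}-\frac{k_3^{2n}}{k_4}-\frac{k_4^{2n}}{k_3}.
\end{equation}
At $k=(6,-1,-2,-3)$ the left side vanishes. The right side equals
\[
-\tfrac16\big(6^{2n+1}-3^{2n+1}-2^{2n+1}-1\big),
\]
which is negative for $n\ge1$. This is again a contradiction.

Hence $G=0$ and $\rho$ is trivial. So (a) implies (b), and the theorem is proved. \qed

\section{Application to string backgrounds}

We return to the full model \eqref{lag}, for which $\Omega(v)=0$.

\paragraph{Limits with only massive modes:}
Suppose that $M$ is invertible on $v^\perp$. Let $v_i$ be the component of $v$ in $V_i$, so that $\Omega(v_i)=0$. The matrix $M$ annihilates $V_0$, every $v_i$, and every $V_i$ with $v_i=0$. Each non-zero summand thus contributes to $\ker M=\mathbb Rv$, and the model is a single block.

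If this block is integrable, then \eqref{sym} and $\Omega(v)=0$ give $[u,v]=0$. A maximal abelian subspace of $\mathfrak p$ containing $u$ and $v$ lies in $\ker M$. Hence the rank is one and $u$ is a multiple of $v$. The classification of rank one symmetric spaces now gives the following result.

\emph{If $M$ is invertible on $v^\perp$, the reduced model is integrable if and only if $\Omega$ is, up to a rotation and a non-zero factor, the tensor of one of these spaces:}
\begin{center}
\begin{tabular}{c|cccc}
 & $S^N$ & $\mathbb{CP}^{N/2}$ & $\mathbb{HP}^{N/4}$ & $\mathbb{OP}^2$\\ \hline
multiplicity of the eigenvalue $c$ of $M$ & $N-1$ & $1$ & $3$ & $7$\\
multiplicity of the eigenvalue $c/4$ of $M$ & $0$ & $N-2$ & $N-4$ & $8$
\end{tabular}
\end{center}

In odd dimensions there is therefore a single integrable class with massive modes. It contains every Sasakian manifold along a Reeb geodesic, since the Sasakian curvature identity reads $\R(v,a)b=\ip{a,b}v-\ip{v,b}a$. This accounts for the coincidences found in \cite{BT}. For $N=6$ there are exactly two classes, those of $S^6$ and $\cp$.

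\paragraph{The round $AdS_4\times\cp$:}
The model \eqref{lagcp} has the Lax pair \eqref{lax} with $\mathfrak g=\mathfrak{su}(4)$ and $u=v$. The law with $n=1$ is
\[
\p_+\big(4|P'|^2-3\ip{JP,P'}^2\big)=2\ip{v,P}' ,
\]
as can also be checked directly from \eqref{Rcp}. By the table, the masses $(1,\frac12,\frac12,\frac12,\frac12)$ admit only this integrable choice of cubic couplings, up to rotations.

\paragraph{Models without a transverse vertex:}
If the last term of \eqref{lag} is absent, then $\Omega(X)P=\ip{MX,P}v-\ip{v,P}MX$. For $M\neq0$ the only block is $\mathbb Rv\oplus\mathrm{im}\,M$, and $\h$ is its full orthogonal algebra. Since $\h\subset\mathfrak k$, only the sphere in the table can occur. Such a model is therefore integrable exactly when all non-zero eigenvalues of $M$ are equal.

In particular, the $\cp$ Lagrangian written in \cite{KRS} has no higher conservation law. The same holds for the limits of the Einstein spaces $T^{p,q}$ obtained in \cite{BT} when $pq\ne0$ and $|p|\neq|q|$. Their two masses differ by equation (1.20) of that paper.

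\paragraph{The squashed $AdS_4\times\cp$:}
Multiply the Fubini--Study metric by $\nu>0$ along the fibres of the twistor fibration $\cp\to S^4$. The value $\nu=1/5$ gives the type IIA reduction of the squashed seven-sphere, an $\mathcal N=1$ background with constant dilaton and no $B$-field \cite{OP}.

Let $\gamma$ be a great circle in a fibre. The fibres are totally geodesic, so the vertical and horizontal spaces are parallel along $\gamma$ and are preserved by $\R(\cdot,v)v$. Under this rescaling the curvature of the fibre is divided by $\nu$, and the curvature of a plane spanned by a vertical and a horizontal vector is multiplied by $\nu$ \cite[Ch.~9]{Besse}. At $\nu=1$ these curvatures are $1$ and $1/4$ by \eqref{Rcp}. Hence
\[
M=\mathrm{diag}\big(\tfrac1\nu,\tfrac\nu4,\tfrac\nu4,\tfrac\nu4,\tfrac\nu4\big).
\]
The table requires $\nu=1$ or $\nu=2$. For $\nu=1/5$ the mass ratio is $1/10$, and the reduced model is not integrable.

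\section{Conclusions}

The bosonic NFS limit of $AdS\times\M$ retains one tensor, the mean of $\R(v,\cdot)$ along the geodesic. Each block of the reduced model either has no higher conservation law, or comes from a symmetric space and has a Lax pair with infinitely many such laws. Universality thus holds in a restricted form: the integrable limits of arbitrary backgrounds fall into the classes \eqref{sym}. It does not hold for all supersymmetric backgrounds, as the squashed $\cp$ shows.

Our negative results concern right-moving densities that are polynomial in derivatives, as defined in Section 3. We have not classified densities that depend on $X$ and its $\p_+$ derivatives, or non-local charges. Warped backgrounds would require a version of the theorem in Lorentzian signature.

It would also be interesting to include the fermions. The bosonic criterion leaves the ratio of the $AdS$ and $\M$ mass scales free, and the results of \cite{Wulff} suggest that the Ramond--Ramond couplings will restrict it.

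\appendix
\section{The Lax pair of the gauge fixed $AdS_4\times\cp$ model}

The connection proposed in the appendix of \cite{KRS} does not conflict with Section 4, because the algebra assumed there is inconsistent. Its generators $J^{\pm5}$ commute with the $J^{\pm i}$, while $[J^{+5},J^{-5}]=-J^{12}$ and $[J^{12},J^{\pm i}]=\pm J^{\pm i}$. The Jacobi identity then forces $J^{\pm i}=0$.

A connection for the corrected model follows from \eqref{lax}. Take $\mathfrak g=\mathfrak{so}(2,3)\oplus\mathfrak{su}(4)$, and let $v_0$ be the unit timelike generator of the $AdS_4$ geodesic. Put
\[
u=v_0+v,\qquad Y=\vec r+y,\qquad X=\tau v_0+\chi v+Y .
\]
The equations of motion of \eqref{ads} and \eqref{lagcp} together are $\p_+\p_-X=-[[u,X],\p_-X]$, so \eqref{lax} is flat. Note that $[u,X]=[u,Y]$.

We fix the gauge as in \cite{MS,KRS}, by imposing that the total $T_{--}$ vanishes and that
\[
2\p_+(\tau+\chi)=\beta,\qquad \beta:=\eta^2+\tfrac14w^2-\vec r^{\,2}.
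\]
In the coordinates $x^+=\sigma^+$ and $x^-=2(\tau+\chi)$ these conditions give
\[
\p_{x^-}\tau=\tfrac14+\Theta,\qquad \p_{x^-}\chi=\tfrac14-\Theta,\qquad \Theta:=|\p_{x^-}Y|^2,
\]
together with $\p_-X\,d\sigma^-=\p_{x^-}X\,(dx^--\beta\,dx^+)$. The flat connection, in terms of the eight transverse fields, is therefore
\begin{equation}
\begin{aligned}
\A={}&\big(\lambda u+[u,Y]\big)dx^+\\
&+\lambda^{-1}\Big(\big(\tfrac14+\Theta\big)v_0+\big(\tfrac14-\Theta\big)v+\p_{x^-}Y\Big)(dx^--\beta\,dx^+).
\end{aligned}
\end{equation}

\begin{thebibliography}{99}
\bibitem{Mal} J.~Maldacena, hep-th/9711200.
\bibitem{BMN} D.~Berenstein, J.~Maldacena and H.~Nastase, hep-th/0202021.
\bibitem{HM} D.~Hofman and J.~Maldacena, hep-th/0604135.
\bibitem{MS} J.~Maldacena and I.~Swanson, \emph{Connecting giant magnons to the pp-wave: an interpolating limit of $AdS_5\times S^5$}, hep-th/0612079.
\bibitem{BT} S.~Benvenuti and E.~Tonni, \emph{Near-flat space limit and Einstein manifolds}, arXiv:0707.1676.
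\bibitem{KRS} M.~Kreuzer, R.~C.~Rashkov and M.~Schimpf, \emph{Near flat space limit of strings on $AdS_4\times\cp$}, arXiv:0810.2008.
\bibitem{ABJM} O.~Aharony, O.~Bergman, D.~Jafferis and J.~Maldacena, arXiv:0806.1218.
\bibitem{AS} M.~C.~Abbott and P.~Sundin, \emph{The near-flat-space and BMN limits for strings in $AdS_4\times CP^3$ at one loop}, arXiv:1106.0737.
\bibitem{Wulff} L.~Wulff, arXiv:1708.09673 and arXiv:1711.00296.
\bibitem{KK} H.~Kakuhata and K.~Konno, J. Phys. Soc. Jpn. \textbf{65} (1996) 340; reviewed in M.~Hassan, arXiv:0912.1671.
\bibitem{Leistner} T.~Leistner, \emph{On the classification of Lorentzian holonomy groups}, J. Differential Geom. \textbf{76} (2007) 423.
\bibitem{Galaev} A.~S.~Galaev, \emph{One component of the curvature tensor of a Lorentzian manifold}, J. Geom. Phys. \textbf{60} (2010) 962, arXiv:1001.4441. Our $\B(\h)$ is called $\mathcal P(\h)$ there.
\bibitem{ZS} V.~E.~Zakharov and E.~I.~Schulman, Physica D \textbf{1} (1980) 192.
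\bibitem{MM} F.~K.~Manasse and C.~W.~Misner, J. Math. Phys. \textbf{4} (1963) 735.
\bibitem{EM} J.~M.~Evans and A.~J.~Mountain, \emph{Commuting charges and symmetric spaces}, hep-th/0003264.
\bibitem{DS} V.~G.~Drinfeld and V.~V.~Sokolov, J. Sov. Math. \textbf{30} (1985) 1975.
\bibitem{Mikh} A.~Mikhailov, \emph{B\"acklund transformations, energy shift and the plane wave limit}, hep-th/0507261.
\bibitem{OP} H.~Ooguri and C.-S.~Park, \emph{Superconformal Chern--Simons theories and the squashed seven sphere}, arXiv:0808.0500.
\bibitem{Besse} A.~L.~Besse, \emph{Einstein Manifolds}, Springer, 1987.
\end{thebibliography}

\end{document}
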